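\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dyn}{{\text{\rm dyn}}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[6-cycles of small degree]{6-cycles of small degree \\ for quadratic polynomials over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that exactly five 6-cycles of polynomials $x^2+c$ with $c \in \Q$
  consist of algebraic numbers of degree at most~8. One has degree~2 and four
  have degree~6. The result is conditional on the Jacobian of one curve of
  genus~4 having rank~3. This is the hypothesis under which Stoll excluded
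  degree~1, and which he deduced from the Birch and Swinnerton-Dyer Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $c$ be a rational number, and let $x$ have exact period~6 under
$f_c : x \mapsto x^2+c$. Stoll~\cite{Stoll} proved that $x$ is irrational,
provided that the Jacobian~$J$ of the genus~4 curve $X_0^{\dyn}(6)$ has rank~3
over~$\Q$. He also showed that this follows from standard conjectures on the
$L$-series of~$J$. In this note we prove, under the same hypothesis, that
\[ [\Q(x):\Q] \ge 9 \]
unless $x$ lies on one of five known cycles, which occur for
$c = 0, -2, -4, -\frac{71}{48}$. The degree is divisible by~3, except on the
quadratic cycle for $c = -\frac{71}{48}$. For all but at most eight values
of~$c$, all 6-cycles of~$f_c$ are Galois conjugate. The precise statements are
Theorems \ref{Torbits} and~\ref{Tmain}. We have not been able to remove the
hypothesis on the rank.

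Rational cycles of lengths 4 and~5 were excluded by Morton~\cite{Morton} and by
Flynn, Poonen and Schaefer~\cite{FPS}. For length~6, Krumm~\cite{Krumm} used
Faltings' theorem to show that the Galois group of the periodic points is as
large as possible outside a finite set of rational~$c$; his proof does not
determine this set. Zhang \cite[Conj.~1.7(b)]{Zhang} conjectured that
$-\frac{71}{48}$ is the only rational parameter with a 6-cycle over a quadratic
field. Our result implies this conjecture under Stoll's hypothesis.

The work closest to ours is that of Panraksa~\cite{Panraksa}, who proved that
points of exact period~5 have degree at least~5. Like him, we apply Chabauty's
method to divisors contained in a fiber of the function~$c$, and we use a common
local parameter at the cusps. He attributes the proposal for such a Chabauty
argument to Krumm; see also~\cite{Siksek}.

The proof runs as follows. If the 6-cycles of~$f_c$ are not all conjugate, then
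a fiber of the degree~9 map $c : X_0^{\dyn}(6) \to \BP^1$ contains a rational
divisor~$D$ of degree at most~4. We describe these fibers 3-adically and
5-adically in Section~\ref{Smodel}. In Section~\ref{Sgroup} we find, at both
primes, a differential that kills~$J(\Q)$. Each of them leaves finitely many
possibilities for~$D$, most of which are not rational. To discard those, we
attach to the class of~$D$ an invariant with 135 possible values that can be
computed at either prime. This is a form of the Mordell-Weil sieve~\cite{BS},
and it is carried out in Section~\ref{Sdiv}. At most four unknown parameters
survive. We show in Section~\ref{Sdeg} that their points of period~6 have degree
at least~12.

Apart from the results quoted from~\cite{Stoll}, the computations were done by
hand. They involve only a few terms of power series and polynomials over small
finite fields, and we give the data needed to repeat them.

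\section{The Model} \label{Smodel}

The curve $C = X_0^{\dyn}(6)$ parametrizes the maps~$f_c$ together with a
6-cycle. By \cite[\S2]{Stoll}, it is the smooth curve in $\BP^1 \times \BP^1$
given by
\[ H(u,w) = w^2(w+1)u^3 - (5w^2+w+1)u^2 - w(w^2-2w-7)u + (w+1)(w-3) = 0 , \]
and this model has good reduction at 3 and~5. The parameter~$c$ satisfies
\[ 1 - 4c = \frac{4}{u^2} - \frac{8}{u} + 1 + u
            + \frac{w(2u^2+3u+6) - 18}{u(uw+u-3)} \,. \]
The sum of the points of the cycle is $t = 2/u - 1$. Its minimal polynomial
over~$\Q(c)$ is
\begin{align*}
  \Psi(t,c) &= t^9 - t^8 + 2t^7 + 14t^6 + 49t^5 + 175t^4 + 140t^3 + 196t^2 + 448t \\
   &\quad{} + 8(3t^7 + t^6 + 2t^5 + 2t^4 - 17t^3 + 69t^2 + 52t - 48)c \\
   &\quad{} + 16(9t^5 + 7t^4 + 10t^3 + 30t^2 - 19t - 37)c^2 + 256(t^3+t^2-t-1)c^3 .
\end{align*}
The known rational points are listed below; $P_0, \dots, P_4$ are the cusps.
\[ \begin{array}{|c|c|c|c|} \hline
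     & (u,w) & c & (X,Y,Z) \\\hline
   P_0 & (0,\infty) & \infty & (0,0,0) \\
   P_1 & (0,-1) & \infty & (1,0,0) \\
   P_2 & (0,3) & \infty & (-2,2,-1) \\
   P_3 & (\infty,0) & \infty & (0,-2,-2) \\
   P_4 & (1,2) & \infty & (1,1,0) \\\hline
   \end{array}
   \quad
   \begin{array}{|c|c|c|c|} \hline
     & (u,w) & c & (X,Y,Z) \\\hline
   P_5 & (2,1) & 0 & (0,0,1) \\
   P_6 & (1,\infty) & -2 & (-3,0,-1) \\
   P_7 & (\infty,-1) & -2 & (-1,6,3) \\
   P_8 & (-1,\infty) & -4 & (4,-4,0) \\
   P_9 & (-\frac45,-1) & -\frac{71}{48} & (1,-10,-4) \\\hline
   \end{array}
\]
Let $G \subset J(\Q)$ be the group generated by their differences.

\begin{Lemma}[Stoll {\cite[\S\S3--4]{Stoll}}] \label{Lstoll}
  The group $J(\Q)$ is torsion-free, and $G \cong \Z^3$. If $\rank J(\Q) = 3$,
  then $C(\Q) = \{P_0, \dots, P_9\}$. The rank is~$3$ if $L(J,s)$ is entire,
  satisfies the expected functional equation, and vanishes to order
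  $\rank J(\Q)$ at $s = 1$.
\end{Lemma}

The six relations in \cite[\S3]{Stoll} show that $P_1 - P_0$, $P_4 - P_1$,
$P_5 - P_0$ is a basis of~$G$. For a divisor~$D$ of degree~$k$, we write
$(X,Y,Z)$ for the coordinates of $D - kP_0$ in this basis. This explains the last
column of the table. The fibers of~$u$ have class $U = (-1,2,-1)$, and those
of~$w$ have class $W = (1,-4,-1)$. We write $\Delta(c_0)$ for the fiber of~$c$
over~$c_0$. Since $\Delta(\infty) = 2(P_0+P_1+P_2+P_3) + P_4$, its class is
$(-1,1,-6)$.

We denote by $(\alpha,\beta,\gamma,\delta)$ the regular differential
\[ \omega = \bigl(2\alpha + \beta u + (\gamma + \delta u)(w+1)\bigr)
            \frac{du}{\partial H/\partial w} \,. \]
Near the cusps we use a parameter~$q$ with $1 - 4c = q^{-2}$.

\begin{Lemma} \label{Lcusp}
  Over $\Z[1/2]$, $q$ is a formal parameter at $P_0, \dots, P_3$, and $q^2$ is
  one at~$P_4$. For a suitable choice of the sign of~$q$, the expansion at~$P_i$
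  is $\omega = (L_i + M_i q + N_i q^2 + O_i q^3 + \dots)\,dq$, with the
  following coefficients.
  {\small
  \[ \begin{array}{|c|c|c|c|c|} \hline
     i & L_i & M_i & N_i & O_i \\\hline
     0 & -\gamma & -2\alpha-\gamma-\delta & 2\alpha-\beta-3\gamma
       & -12\alpha+2\beta-11\gamma-4\delta \\
     1 & -\alpha & \alpha-\beta+\gamma & -4\alpha+\beta+\gamma+2\delta
       & \alpha-6\beta+6\gamma+2\delta \\
     2 & \alpha+2\gamma & 3\alpha+\beta+3\gamma+4\delta & \beta+5\gamma-2\delta
       & 15\alpha-2\beta+18\gamma+14\delta \\
     3 & -\beta-\delta & \beta & -2\alpha-5\beta-\gamma-4\delta
       & 2\alpha+9\beta+\delta \\
     4 & 0 & -4\alpha-2\beta-6\gamma-6\delta & 0
       & -12\alpha-6\beta-26\gamma-26\delta \\\hline
     \end{array} \]}%
  For $\omega = (0,0,1,1)$, the coefficients of $q^5\,dq$ at $P_3$ and~$P_4$ are
  divisible by~$3$.
\end{Lemma}

\begin{proof}
Solving $H = 0$ near each cusp and inverting the series for~$q$, we find
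\begin{align*}
  P_0:\ & uw = 1 - u^4 + \dots, & u &= q - q^2 + 2q^3 - 2q^4 + \dots, \\
  P_1:\ & w = -1 - u - u^2 - \tfrac12 u^3 + \dots, & u &= 2q + 4q^3 + 4q^4 + \dots, \\
  P_2:\ & w = 3 - 3u + 4u^2 - \tfrac52 u^3 + \dots, & u &= 2q - 4q^2 + 8q^3 - 20q^4 + \dots, \\
  P_3:\ & 1/u = w^2 - 5w^4 + 12w^5 + \dots, & w &= q + 3q^3 - 5q^4 + 15q^5 - 42q^6 + \dots, \\
  P_4:\ & u = 1 + \tfrac14 (w-2)^2 + \dots, & w &= 2 + 4q^2 + 24q^4 + 180q^6 + \dots\,.
\end{align*}
The leading coefficients are units in~$\Z[1/2]$. The remaining claims follow by
substitution. As a check, the trace of~$\omega$ to the $c$-line is zero, which
forces $M_4 = -2\sum_{i \le 3} M_i$ and $O_4 = -2\sum_{i \le 3} O_i$.
\end{proof}

In particular, $c$ is a finite morphism of degree~9 over $\Z_3$ and over~$\Z_5$.

Let $p \in \{3,5\}$ and $c_0 \in \Q_p$, and let $D \le \Delta(c_0)$ be an
effective divisor defined over~$\Q_p$. Suppose first that $v_p(c_0) < 0$. Then
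$\Delta(c_0)$ consists of two points $P_i(\pm q)$ near~$P_i$ for each $i \le 3$,
and one point near~$P_4$. Let $n_i$ be the number of points of~$D$ near~$P_i$. We
call $n = n_0n_1n_2n_3n_4$ the \emph{type} of~$D$. For $i \le 3$ we put
$m_i = \pm 1$ if $n_i = 1$ and $D$ contains~$P_i(\pm q)$, and $m_i = 0$
otherwise. Then
\begin{equation} \label{Eint}
  \int_{\sum n_i P_i}^{D} \omega
    = Lq + \frac{M}{2} q^2 + \frac{N}{3} q^3 + \frac{O}{4} q^4 + \dots \,,
\end{equation}
where $L = \sum m_i L_i$, $M = \sum n_i M_i$, $N = \sum m_i N_i$ and
$O = \sum n_i O_i$. For integral~$\omega$, the coefficient of~$q^j$ lies in
$j^{-1}\Z_p$.

If $m \neq 0$, then $q \in \Q_p$, and we write $q = pz$; we may replace $(m,q)$
by $(-m,-q)$. If $m = 0$, the series is even, and we write $q^2 = pz$. In both
cases $z$ is a nonzero element of~$\Z_p$ that determines~$c_0$.

Now we turn to integral~$c_0$. The factorizations
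\begin{align*}
  \Psi(t,0) &= t\,(t^2-t+2)(t^6+14t^3+63t^2+210t+224) , \\
  \Psi(t,-2) &= (t-1)(t+1)(t^3-21t-28)(t^4-t^3-24t^2+4t+16)
\end{align*}
give $\Delta(0) = P_5 + R_2 + R_6$ and $\Delta(-2) = P_6 + P_7 + R_3 + R_4$, with
rational divisors $R_j$ of degree~$j$. Here $P_5 + R_2$ is the fiber $w = 1$. The
sums of the values of~$\omega/dc$ over some of these divisors are
\begin{equation} \label{Etrace}
  \begin{array}{c|c|c|c}
    R_2 & P_6 & P_7 & P_6 + R_3 \\\hline
    -\frac23(\alpha+\gamma) & \frac23(\gamma+\delta) & \frac25\beta
      & 2\alpha + 4\gamma + 2\delta
  \end{array}
\end{equation}

\begin{Lemma} \label{Lfibers}
  For $c_0 \in \Z_p$, the reduction of~$\Delta(c_0)$ decomposes into prime
  divisors as follows, where $[j]$ stands for a prime divisor of degree~$j$.
  \[ \begin{array}{|c|c|c|} \hline
     c_0 \bmod p & p = 3 & p = 5 \\\hline
     0 & P_5 + 4R_2 & P_5 + R_2 + R_6 \\
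     -2 & 4P_6 + P_7 + R_4 & P_6 + 5P_7 + R_3 \\
     -4 & P_8 + [8] & P_8 + R' + [5] \\
     \text{\rm other} & \text{---} & [9] \\\hline
     \end{array} \]
  Here $R'$ is given by $u^3 + 2u + 1 = 0$, $w = 2u+1$. In a residue disc that
  occurs with multiplicity $e > 1$, the part of~$\Delta(c_0)$ is, over the
  unramified field of definition of the disc, either irreducible or the sum of a
  point and an irreducible divisor of degree $e-1$.
\end{Lemma}

\begin{proof}
The table comes from factoring~$\Psi$. Besides the two factorizations above, we
use the following factorizations into irreducibles:
\begin{align*}
  \Psi(t,2) &\equiv t\,(t^8+2t^7+2t^6+t^3+2) &&\bmod 3, \\
  \Psi(t,1) &\equiv (t+3)(t^3+2t^2+t+3)(t^5+4t^4+4t^3+3t^2+3t+2) &&\bmod 5, \\
  \Psi(t,2) &\equiv t^9+4t^8+2t^5+t^3+3t^2+t+1 &&\bmod 5, \\
  \Psi(t,4) &\equiv t^9+4t^8+3t^7+t^6+2t^5+t^4+3t^2+4t+3 &&\bmod 5.
\end{align*}
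Let $P$ be the center of a multiple disc, that is, a point of~$R_2$ or~$P_6$ for
$p = 3$, or $P_7$ for $p = 5$. In an integral local parameter~$\tau$ we have
\begin{equation} \label{Eeis}
  c - c(P) = c_1\tau + \dots + c_e\tau^e + \dots \,,
\end{equation}
where $c_1, \dots, c_{e-1}$ are divisible by~$p$ and $c_e$ is a unit. Moreover
$v_p(c_1) = 1$ in each case. The last claim now follows from the Newton polygon
of $c - c_0$.
\end{proof}

\section{The Mordell-Weil Group} \label{Sgroup}

We begin with the bad prime~2. Let $\rho$ be the reduction map from~$J(\Q_2)$ to
the special fiber of the N\'eron model.

\begin{Lemma} \label{Ltwo} \strut
  \begin{enumerate}
    \item The maps $Y \bmod 2$, $X+Z \bmod 2$, $X-Z \bmod 3$ and $X+Y \bmod 3$
          on~$G$ extend to homomorphisms on~$J(\Q_2)$ that factor through~$\rho$.
    \item On $G \cap \ker\rho$ we have $X + Z \equiv 0 \bmod 4$.
    \item If $v_2(c_0) \le -3$ and $D \le \Delta(c_0)$ is effective and defined
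          over~$\Q_2$, then $D - \sum n_i P_i \in \ker\rho$ for some
          $n_0, \dots, n_3 \in \{0,1,2\}$ and $n_4 \in \{0,1\}$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
The minimal regular model is determined in \cite[\S2]{Stoll}. Its special fiber
contains two elliptic curves $\cA$ and~$\cB$, with four $\F_2$-points each. The
curve~$\cA$ is the normalization of $H = 0$. The curve~$\cB$ lies over the
singular point~$(0,1)$ and meets~$\cA$ in two conjugate points $T, T'$. Over the
node~$(1,0)$ lies a chain of rational curves $\cE, \cD, \cE'$, whose ends are
conjugate and meet~$\cA$ in points $V, V'$. The points $P_1, P_2, P_5, P_9$
reduce to~$\cB$, the point $P_4$ reduces to~$\cD$, and
$\cA(\F_2) = \{P_0, P_3, P_6 = P_8, P_7\}$. Take $P_0$ as the origin of~$\cA$. In
characteristic~2, the group $\cA(\F_2)$ must be cyclic.

The parities of the degrees of a divisor on $\cB$ and on~$\cD$ depend only on its
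image in the component group. On~$G$ these degrees are $X - Y + Z$ and~$Y$. This
gives the two maps mod~2.

Restricting the relation $3(W - 3P_0) \sim P_9 - P_2$ to~$\cA$ gives $6P_6 = 0$.
So $P_6$ has order~2, and $P_3$ and~$P_7$ have order~4. The fibers of~$u$
on~$\cA$ give
\[ T + T' = P_6 + V + V' = 2P_3 + P_7 \,. \]
Hence $T + T'$ and $V + V'$ both have order~4. An element of $G \cap \ker\rho$
has $X - Y + Z = 2r$ and $Y = 2s$. Adding $r\cB + s(\cE + 2\cD + \cE')$ makes its
degree zero on each component, and restriction to~$\cA$ then gives
$r(T+T') + s(V+V') = 0$. So $r+s$ is even, which proves~(2).

The 3-part of the group of $\F_2$-points of the N\'eron model is the toric
part~$(\Z/3\Z)^2$, with one factor for each loop of the dual graph. The function
on~$\cA$ with divisor $2P_6 - 2P_0$ takes different values at $T$ and~$T'$, since
$T + T' \neq 0$. Thus $\rho(2P_6 - 2P_0)$ lies in the torus and is nontrivial on
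the loop through~$\cB$.

The fiber $w = 2$ is $P_4 + Q + Q'$, where $Q, Q' \in C(\Q_2)$ are given by
$12u^2 - 11u + 3 = 0$. Here $Q'$ reduces to~$P_3$ and $u(Q) \equiv 5 \bmod 8$.
Since $(u-1)/4$ and $(w-2)/4$ are coordinates on~$\cD$, the points $Q$ and~$P_4$
reduce to distinct points of~$\cD$. So $\rho(W - 2P_4 - P_3)$ lies in the torus
and is nontrivial on the loop through~$\cD$ only. Therefore $G$ surjects
onto~$(\Z/3\Z)^2$. The kernel contains $P_8 - P_6 = (7,-4,1)$, and the linear
forms mod~3 that kill this vector are spanned by $X-Z$ and $X+Y$. This
proves~(1).

For~(3), substitute $x_j = \frac12 + (2e_j-1)/(2q)$. The equations for a cycle
become $e_j^2 - e_j = q(e_{j+1} - e_j)$ for $j \in \Z/6\Z$. By Hensel's lemma
they have 64 solutions in~$\Z[\![q]\!]$. Hence $q \mapsto P_i(q)$ is analytic on
the disc $|q|_2 < 1$, and it suffices to show that its reduction is constant. A
disc cannot dominate a component of genus~1, so the image lies in a residue class
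of the stable model. This settles $i \le 3$. For $i = 4$ that class is an
annulus. Its coordinate pulls back to an invertible function on the disc, which
is a constant times a 1-unit, as required.
\end{proof}

\emph{From now on we assume that $\rank J(\Q) = 3$.} Then $X,Y,Z \in \Q$ are
defined for every rational divisor. Put $\eta = (1,3,0,2)$, $\eta' = (0,1,0,0)$
and $\eta'' = (2,0,0,2)$.

\begin{Lemma} \label{Llogs} \strut
  \begin{enumerate}
    \item The index of~$G$ in~$J(\Q)$ is prime to~$30$.
    \item The group $J(\Q)$ is killed by a $3$-adic differential
          $\omega_3 \equiv (6,3,1,-5) \bmod 27$ and by a $5$-adic differential
          $\omega_5 \equiv (7,15,1,20) \bmod 25$.
    \item If $\kappa \in J(\Q)$ reduces to zero mod~$3$, then $X \equiv 0 \bmod 5$,
          $X+Z \equiv 0 \bmod 4$, $Y - Z \equiv \frac13 \int_\kappa \eta \bmod 9$, and
          \[ \textstyle X - Z \equiv \frac13 \int_\kappa \eta' \,, \qquad
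             X + Y \equiv \frac13 \int_\kappa \eta'' \quad \bmod 3 \,. \]
    \item If $\kappa \in J(\Q)$ reduces to zero mod~$5$, then $X-Z \equiv 0 \bmod 3$,
          $Y-Z \equiv 0 \bmod 9$, and $X \equiv \frac15 \int_\kappa \eta \bmod 5$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
We use three auxiliary divisors.
\begin{itemize}
  \item The fiber $w = 0$ is $P_3 + S_1$, with $u^2 + 3 = 0$ on~$S_1$.
  \item The curve $(u-1)w = 3-u$ cuts out $P_5 + P_6 + P_7 + S_2$, with
        $3u^3 - 8u^2 + 11u + 6 = 0$ on~$S_2$.
  \item The curve $(u+1)(w+1) = 6$ cuts out $P_4 + P_5 + P_7 + P_8 + S_3$, with
        $u^2 - 23u + 6 = 0$ on~$S_3$.
\end{itemize}
Each divisor~$\kappa$ in the following table reduces to the zero divisor mod~$p$.
The last column gives the coefficients of $\alpha,\beta,\gamma,\delta$ in
$\frac1p \int_\kappa \omega$, mod~27 for $p = 3$ and mod~25 for $p = 5$.
\[ \begin{array}{|c|c|c|c|} \hline
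   p & \kappa & (X,Y,Z) & \frac1p \int_\kappa \omega \\\hline
   3 & P_9 - P_4 & (0,-11,-4) & (14,19,24,6) \\
   3 & S_1 - 2P_2 & (5,-6,3) & (23,2,22,17) \\
   3 & S_2 - P_2 - P_6 - P_7 & (10,-16,-6) & (16,25,22,17) \\\hline
   5 & P_9 - P_7 & (2,-16,-7) & (20,4,0,0) \\
   5 & S_2 - 3P_5 & (4,-8,-8) & (14,11,17,21) \\
   5 & S_3 - 2P_8 & (-12,3,-6) & (19,23,22,20) \\\hline
   \end{array} \]
All these integrals stay within residue discs. As local parameters we take
$u - u(P_i)$ at $P_2, P_5, P_6, P_8$, then $w-2$ at~$P_4$, and $\nu = 1/u$
at~$P_7$. We integrate termwise and insert the power sums of the values of the
parameter; terms of degree greater than~6 do not contribute. For example, at~$P_7$
we have $\omega = -(\beta + (2\alpha + 11\beta + 5\delta)\nu + \dots)\,d\nu$, and
$\nu(P_9) = -\frac54$ gives the fourth row.

Let $\Lambda_p \subset G$ be spanned by the three elements listed for~$p$. The
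index of~$\Lambda_3$ is~580, and that of~$\Lambda_5$ is~1188. We claim that
$\Lambda_p$ is the kernel of $G \to J(\F_p)$. For $p = 5$, this is seen by
comparing with the basis of the kernel in \cite[\S3]{Stoll}. The Euler factor in
\cite[\S2]{Stoll} gives $\#J(\F_5) = 1188$, so $G/\Lambda_5 = J(\F_5)$.

For $p = 3$, the nine points of~$C(\F_3)$ are all reductions of points~$P_i$.
They support 495 effective divisors of degree~4. By Riemann-Roch, a class of
degree~4 contains exactly one effective divisor, unless it is the canonical class
minus an effective divisor of degree~2; in that case it contains four. There are
$(9^2 + \#C(\F_9))/2 \le 57$ effective divisors of degree~2. So the image of~$G$
has at least $495 - 3 \cdot 57 > 580/2$ elements, which proves the claim.

The maps $X \bmod 2$ and $Y - Z \bmod 3$ kill~$\Lambda_5$, so they extend
to~$J(\Q)$. Together with Lemma~\ref{Ltwo}(1), this shows that all homomorphisms
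from~$G$ to $\Z/2\Z$ or~$\Z/3\Z$ extend to~$J(\Q)$. So the index of~$G$ is prime
to~6.

For both primes, the $\alpha,\beta,\delta$ columns of the table form a matrix
that is invertible mod~$p$. Suppose that $P \in J(\Q)$ and $5P \in G$. Then
$5 \cdot 1188 P$ lies in~$\Lambda_5$, and all its integrals are divisible by~25.
Hence it lies in~$5\Lambda_5$. As there is no torsion, $1188P \in G$, and so
$P \in G$. This proves~(1).

Statement~(2) follows by solving three linear equations with $\gamma = 1$. The
congruences in (3) and~(4) hold on the listed generators of~$\Lambda_p$, and
by~(1) they hold on the whole kernel of reduction in~$J(\Q)$.
\end{proof}

The reduction of~$\omega_5$ is the differential found in \cite[\S3]{Stoll}, and
its expansion at~$P_3$ agrees with the one given there. We obtained each 3-adic
row a second time from another divisor in the same class, using the curves
$w = 2$, $u = 2$ and $(u-1)w = -3-u$, respectively.

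By Lemma~\ref{Llogs}(1), every rational divisor~$D$ has an invariant
\[ \iota(D) = (X - Z,\; Y - Z,\; X) \in \Z/3\Z \times \Z/9\Z \times \Z/5\Z \,. \]

\section{Rational Divisors} \label{Sdiv}

In the next two lemmas, $c_0 \in \Q \setminus \{0,-2\}$, and $D \le \Delta(c_0)$
is an effective rational divisor of degree $k \in \{2,3,4\}$.

\begin{Lemma} \label{Lthree}
  If $v_3(c_0) \ge 0$, then $k = 4$ and $c_0 \equiv 1 \bmod 3$, and this happens
  for at most two values of~$c_0$. If $v_3(c_0) < 0$, then $D$ appears in the
  following table.
  {\small
  \[ \begin{array}{|c|c|c|c|c|c|} \hline
     k & n & m & \text{\rm equation} \bmod 9 & z \bmod 9 & \iota(D) \\\hline
     2 & 01001 & 0{+}00 & -2-z+6z^2 & 4 & (2,6,2) \\
       & 10100 & {+}0{-}0 & -3-2z+6z^2 & 3 & (2,0,3) \\
       & 00110 & 00{+}{-} & 2-z-z^2 & 1 \bmod 3 & (2,3,3) \\
       & 00020 & 0000 & & 1 \bmod 3 & (2,\,0 \bmod 3,\,0) \\\hline
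     3 & 01020 & 0{+}00 & -2+5z+6z^2 & 1 & (2,5,1) \\
       & 10101 & {+}0{-}0 & -3+4z+6z^2 & 3 & (0,1,4) \\
       & 11010 & {+}{+}0{-} & -3+4z+2z^2 & 3;\ 4 & (0,3,1);\ (1,7,1) \\
       & 01110 & 0{+}{+}{-} & z+5z^2 & 0;\ 7 & (2,3,4);\ (0,2,4) \\
       & 10110 & {+}0{+}{+} & 3+4z+7z^2 & 6;\ 5 & (1,6,3);\ (2,7,3) \\
       & 00021 & 0000 & & 0 \bmod 3 & (2,\,1 \bmod 3,\,1) \\\hline
     4 & 01021 & 0{+}00 & -2+2z+6z^2 & 7 & (0,3,2) \\
       & 12100 & {+}0{-}0 & -3+2z+6z^2 & 6 & (1,6,0) \\
       & 10120 & {+}0{-}0 & -3+z+6z^2 & 3 & (0,0,3) \\
       & 11011 & {+}{+}0{-} & -3+z+2z^2 & 3;\ 1 & (1,4,2);\ (2,8,2) \\
       & 01111 & 0{+}{+}{-} & 7z+5z^2 & 0;\ 4 & (0,4,0);\ (1,0,0) \\
       & 10111 & {+}0{+}{+} & 3+z+7z^2 & 6;\ 8 & (2,7,4);\ (0,8,4) \\
       & 11110 & {+}{-}{+}{+} & 5+6z+z^2 & 8;\ 4 & (0,0,4);\ (1,3,4) \\\hline
     \end{array} \]}
\end{Lemma}

\begin{proof}
Let $v_3(c_0) \ge 0$. By Lemma~\ref{Lfibers}, $c_0 = c_* + \varepsilon$ with
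$c_* \in \{0,-2\}$ and $0 \neq \varepsilon \in 3\Z_3$, and $D$ has the same
reduction as a rational divisor $D_* \le \Delta(c_*)$. The integral
of~$\omega_3$ from $D_*$ to~$D$ vanishes. The trace of~$\omega_3$ from a residue
disc to the $c$-line is an integral power series times~$dc$. So a disc whose part
of the fiber is contained entirely in~$D$ contributes an element
of~$\varepsilon\Z_3$ to this integral.

Suppose that $D$ contains some, but not all, of the points in a multiple disc
with center~$P$. By~\eqref{Eeis}, the single point in Lemma~\ref{Lfibers} has
$\tau = (\varepsilon/c_1)(1 + O(3))$. It therefore contributes
$\varepsilon\,(\omega_3/dc)(P) + O(\varepsilon)$. By~\eqref{Etrace}, the total
integral is congruent mod~$\varepsilon\Z_3$ to $-\frac23(\alpha+\gamma)\varepsilon$
or to $\pm\frac23(\gamma+\delta)\varepsilon$. This is a contradiction, since
$\alpha+\gamma$ and $\gamma+\delta$ are units for~$\omega_3$.

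Hence $c_* = -2$, and $D_*$ is $P_6 + R_3$ or~$R_4$. The constant terms of the
corresponding traces are $6$ and~$0$ mod~9, by~\eqref{Etrace} and the vanishing
of the total trace. The coefficient of~$\varepsilon^j$ is congruent mod~3 to the
sum of the residues of $\omega_3/(c+2)^{j+1}$ at the corresponding points of the
reduced curve. For $j = 1, 2$ these residues are $1, 1$ at~$P_6$ and $1, 0$
at~$P_7$, and so they add up to $1, 2$ on~$R_4$. With $\varepsilon = 3z$, one
ninth of the integral is therefore congruent mod~3 to
\[ z(2 + 2z + z^2) \quad\text{for $P_6 + R_3$,} \qquad
   2z^2(1 + z) \quad\text{for $R_4$.} \]
The first series has no zero $z \neq 0$ in~$\Z_3$. The second has at most two, by
Strassmann's theorem.

Now let $v_3(c_0) < 0$. For~$\omega_3$, Lemma~\ref{Lcusp} gives, mod~27,
\[ (L_i) \equiv (-1,-6,8,2), \quad (M_i) \equiv (-8,4,4,3,-6), \quad
   (N_i) \equiv (6,-3,18,-8) . \]
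Suppose that $m \neq 0$. The vanishing of~\eqref{Eint} requires $3 \mid L$, that
is, $m_0 + m_2 + m_3 \equiv 0 \bmod 3$. It then requires
\[ L/3 + (M/2)z + Nz^2 \equiv 0 \bmod 9 \,. \]
There are 13 such vectors~$m$ up to sign, and the table lists all pairs $(n,m)$
for which the congruence is solvable. The omitted pairs fail already mod~3,
except for the types $10010$ and~$10011$, which fail mod~9. We now apply
Lemma~\ref{Llogs}(3) to $D - \sum n_i P_i$. Using~\eqref{Eint} for $\eta'$
and~$\eta$, we obtain
\begin{align*}
  X - Z &\equiv n_1 - n_2 - n_3 + n_4 - m_3 z &&\bmod 3, \\
  Y - Z &\equiv 3n_2 + n_4 + (m_2 - m_1 + 4m_3)z + 3(n_0 - n_1 + n_2 + n_4)z^2 &&\bmod 9, \\
  X &\equiv n_1 - 2n_2 + n_4 &&\bmod 5.
\end{align*}
This gives the last column.

If $m = 0$, we need $3 \mid M$, which leaves the types $00020$ and~$00021$. By
Lemma~\ref{Lcusp}, one ninth of~\eqref{Eint} is congruent mod~3 to $z + 2z^2$ and
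to~$z^2$, respectively. For any integral differential, one third of~\eqref{Eint}
is congruent to~$Mz/2$ mod~3. This gives the two remaining rows.
\end{proof}

\begin{Lemma} \label{Lfive}
  The invariant $\iota(D)$ appears in the first table below if $v_5(c_0) < 0$,
  and in the second if $v_5(c_0) \ge 0$. An entry~$*$ is unrestricted.
  {\small
  \[ \begin{array}{|c|c|c|c|c||c|c|c|c|c|} \hline
     k & n & m & z \bmod 5 & \iota(D) & k & n & m & z \bmod 5 & \iota(D) \\\hline
     2 & 00011 & 000{+} & 4 & (0,1,1) & 4 & 20011 & 000{+} & 4 & (0,1,1) \\
     2 & 10100 & {+}0{-}0 & 1 & (2,3,2) & 4 & 02011 & 000{+} & 2 & (2,1,3) \\
     2 & 00020 & 0000 & 1 & (1,0,3) & 4 & 00211 & 000{+} & 1 & (1,7,2) \\
     3 & 02010 & 000{+} & 4 & (1,0,2) & 4 & 10120 & {+}0{-}0 & 1 & (0,3,2) \\
     3 & 00210 & 000{+} & 3 & (0,6,1) & 4 & 10111 & {+}0{-}{-} & * & (2,4,*) \\
     3 & 10110 & {+}0{-}{+} & 2 & (1,3,1) & 4 & 11101 & {+}{-}{+}0 & 3 & (1,4,1) \\
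     3 & 10110 & {+}0{-}{-} & 0 & (1,3,3) & 4 & 11110 & {+}{-}{+}{+} & 4 & (2,3,2) \\
     3 & 11100 & {+}{-}{+}0 & 2 & (0,3,3) & 4 & 11110 & {+}{-}{+}{-} & 0 & (2,3,4) \\
       & & & & & 4 & 20020 & 0000 & 2 & (1,0,3) \\\hline
     \end{array} \]
  \[ \begin{array}{|c|c|c||c|c|c||c|c|c|} \hline
     k & D \bmod 5 & \iota(D) & k & D \bmod 5 & \iota(D) & k & D \bmod 5 & \iota(D) \\\hline
     2 & R_2 & (0,7,*) & 3 & P_5+R_2 & (2,6,*) & 4 & P_6+R_3 & (1,1,*) \\
     2 & P_6+P_7 & (0,4,*) & 3 & R_3 & (0,0,*) & 4 & P_7+R_3,\ 4P_7 & (2,3,*) \\
       & & & 3 & R' & (1,3,*) & 4 & P_8+R' & (2,8,*) \\\hline
     \end{array} \]}
\end{Lemma}

\begin{proof}
Let $v_5(c_0) < 0$. For~$\omega_5$ we have
\[ (L_i) \equiv (-1,-7,9,-10), \quad (M_i) \equiv (15,18,19,15,16) \quad \bmod 25 , \]
and $O_0 \equiv 0$, $O_3 \equiv 4 \bmod 5$. If $m \neq 0$, the vanishing
of~\eqref{Eint} requires $5 \mid L$ and $L/5 + Mz/2 \equiv 0 \bmod 5$. The first
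condition says that $(m_0,m_1,m_2)$ is $(0,0,0)$, $\pm(1,0,-1)$ or
$\pm(1,-1,1)$. If $m = 0$, we need $5 \mid M$, which leaves the types $20000$,
$00020$ and~$20020$, and then $M/10 + Oz/4 \equiv 0 \bmod 5$. The first table
lists all solutions.

By Lemma~\ref{Llogs}(4), the first two entries of~$\iota(D)$ are
$n_1 - n_2 - n_3 + n_4$ and $3n_2 + n_4$. The third is
$n_1 - 2n_2 + n_4 + (m_2 - m_1)z$ if $m \neq 0$, and it is $(3n_3 - 4n_0)z/2$ in
the two cases with $m = 0$.

Let $v_5(c_0) \ge 0$. Lemma~\ref{Lfibers} gives the possible reductions of~$D$;
note that $P_7$ can only occur with multiplicity 0, 1 or~4. The first two entries
of~$\iota(D)$ depend only on the class of this reduction. We have
$R_2 \sim W - P_5$, and $R_3 \sim \Delta(\infty) - P_6 - 5P_7$ over~$\F_5$.
Finally, over~$\F_5$ the curve $(u+1)^2(w+1) = u(u+2)$ cuts out
$P_1 + P_3 + P_5 + P_8 + R'$, together with the fiber $w = 2$ minus~$P_4$. Hence
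\[ R' \sim 2U + P_4 - P_1 - P_3 - P_5 - P_8 = (-6,11,-1) \,. \]
This gives the second table.
\end{proof}

\begin{Theorem} \label{Torbits}
  Assume that $\rank J(\Q) = 3$. There is a set~$\Sigma$ of at most four rational
  numbers with the following property. For
  $c_0 \in \Q \setminus \{0, -2, -4, -\frac{71}{48}\}$, the Galois group permutes
  the nine points of~$\Delta(c_0)$ transitively if $c_0 \notin \Sigma$, and with
  orbits of sizes $4$ and~$5$ if $c_0 \in \Sigma$. Each $c_0 \in \Sigma$ satisfies
  \[ c_0 \equiv 1 \bmod 3, \quad\text{or}\quad c_0 \equiv 1 \bmod 5,
     \quad\text{or}\quad v_2(c_0) \ge -2 \,. \]
  For $c_0 = -4$ and $c_0 = -\frac{71}{48}$, the orbits have sizes $1$ and~$8$.
\end{Theorem}

\begin{proof}
Let $c_0$ and~$D$ be as in the two lemmas. The case $v_3(c_0) \ge 0$ gives $k = 4$
and at most two values $c_0 \equiv 1 \bmod 3$. Otherwise we compare the tables.
For $k = 2$ and $k = 3$ they have no invariant in common. For $k = 4$ the common
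invariants are $(2,8,2)$ and~$(0,3,2)$. Each comes from a simple root mod~3 of an
equation in Lemma~\ref{Lthree}. By Hensel's lemma, each therefore arises for at
most one~$c_0$, and this $c_0$ has $v_3(c_0) = -2$.

If $\iota(D) = (2,8,2)$, then $D$ reduces to $P_8 + R'$ mod~5, so
$c_0 \equiv 1 \bmod 5$.

If $\iota(D) = (0,3,2)$, then $D$ has 3-adic type $01021$ with $z \equiv 7 \bmod 9$.
Lemma~\ref{Llogs}(3) gives
\[ X - Z \equiv 0, \quad X + Y \equiv 2 + z \equiv 0 \bmod 3, \qquad
   X + Z \equiv 2 \bmod 4 \,. \]
Suppose that $v_2(c_0) \le -3$. By Lemmas \ref{Ltwo} and~\ref{Llogs}(1), these
congruences also hold for a divisor $\sum n_i P_i$ of degree~4 as in
Lemma~\ref{Ltwo}(3). The two congruences mod~3 read
$n_1 - n_2 - n_3 + n_4 \equiv n_1 + n_3 - n_4 \equiv 0$. They leave
$n = 20011$, $01201$ and~$02110$, for which $X+Z$ is $3$, $0$ and~$1$ mod~4. This
contradiction shows that $v_2(c_0) \ge -2$.

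Let $\Sigma$ be the set of $c_0 \neq 0, -2$ for which some~$D$ exists. We have
shown that $\#\Sigma \le 4$. The conditions at~3 show that $\Sigma$ contains
neither $-4$ nor~$-\frac{71}{48}$. A fiber that is not a prime divisor contains a
rational divisor of degree at most~4, and those of degree~1 are known by
Lemma~\ref{Lstoll}. The theorem follows.
\end{proof}

\section{Bounding the Degree} \label{Sdeg}

It remains to deal with~$\Sigma$. The next lemma does not use the hypothesis on
the rank. For the use of good reduction at~2, compare the argument of Rajagopal
and Zhang recalled in \cite[\S1]{Panraksa}.

\begin{Lemma} \label{Llocal}
  Let $c \in \Q$ satisfy $c \equiv 1 \bmod 3$, or $c \equiv 1 \bmod 5$, or
  $v_2(c) \ge -2$. Then every point~$x$ of exact period~$6$ for~$f_c$ has degree
  divisible by~$3$.
\end{Lemma}

\begin{proof}
In each case we show that all irreducible factors of a reduction of the minimal
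polynomial of~$x$ have degree divisible by~3.

Let $c \equiv 1 \equiv -2 \bmod 3$. The roots of the sixth dynatomic polynomial
of~$f_{-2}$ are the numbers $\zeta + \zeta^{-1}$ with $\zeta$ a root of unity of
order 13, 21, 63 or~65. In characteristic~3 these orders become 7, 13 or~65, and
the degrees of $\zeta + \zeta^{-1}$ are 3, 3 and~12.

Let $v_2(c) \ge -2$. Put $a = 0$ if $4c \equiv 0 \bmod 4$, put $a = \frac12$ if
$4c \equiv 1 \bmod 4$, and otherwise let $a$ be a fixed point of~$f_c$. Then
$\Q_2(a)$ has residue field~$\F_2$, and $g(y) = f_c(y+a) - a$ has integral
coefficients. Write $y^2 + \lambda y + \mu$ for its reduction. The number $x - a$
is a root of $(g^{(6)}(y) - y)/(g^{(2)}(y) - y)$, which reduces to
\[ \frac{y^{64} + y}{y^4 + y} \quad\text{if $\lambda = 0$,} \qquad
   \bigl((y+\mu)^{15} + (y+\mu)^3 + 1\bigr)^4 \quad\text{if $\lambda = 1$.} \]
All roots of these polynomials lie in $\F_{64} \setminus \F_4$.

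Let $c \equiv 1 \equiv -4 \bmod 5$. For a 6-cycle $(x_i)$, put
$s_i = x_i + x_{i+3}$. From $x_{i+1} - x_{i+4} = s_i(x_i - x_{i+3})$ we get
\[ s_0s_1s_2 = -1, \qquad
   2s_{i+2} - s_{i+1}^2 - 4c = s_i^2(2s_{i+1} - s_i^2 - 4c) \,. \]
So the~$s_i$ are the roots of a cubic $s^3 - ts^2 + es + 1$. We sum the second
relation over~$i$ with the weights $1$, $s_i$ and~$s_i^{-1}$. The first sum
expresses $\sum s_i^2 s_{i+1}$ in terms of $t$, $e$ and~$c$. Eliminating~$e^2$
from the other two gives
\begin{multline*}
  2\bigl(5t^3 + 10t^2 + 9t + 8 + 8c(t+1)\bigr)e \\
   = 3t^5 + 5t^4 + t^3 - 5t^2 - 20t - 48 + 4c(3t^3 + 5t^2 - 7t - 9) \,.
\end{multline*}
Now reduce mod~5. Then $t$ is a root of the linear, the cubic or the quintic
factor of~$\Psi(t,1)$.

In the linear case the cycle is the reduction of the cycle at~$P_8$. Its cubic is
$s^3 + 3s^2 - 4s + 1$, which is irreducible over~$\F_5$. In the cubic case there
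is nothing to prove. In the quintic case the formula gives $e = 2t^4 + 4t^3 + 3$.
For a primitive cube root of unity $\zeta \in \F_{25}$ we then find
\[ (s_0 + \zeta s_1 + \zeta^2 s_2)^3 = (1+\zeta)t^4 + \zeta t^3 + 2t^2 + 3\zeta t + 2 \,. \]
The norm of this element from $\F_{5^{10}}$ to~$\F_{25}$ is its resultant with
the quintic. This resultant is $\zeta^2$ times a nonzero cube, so it is not a
cube. Hence the~$s_i$ generate a cubic extension of~$\F_{5^{10}}$, and the claim
follows.
\end{proof}

We can now prove the main result. We write $\zeta_n$ for a primitive $n$th root
of unity.

\begin{Theorem} \label{Tmain}
  Assume that $\rank J(\Q) = 3$, as is the case under the conjectures in
  Lemma~\ref{Lstoll}. Let $c \in \Q$, and let $x$ have exact period~$6$ under
  $x \mapsto x^2 + c$. Then $[\Q(x):\Q]$ is at least~$9$ and divisible by~$3$,
  unless $x$ lies on one of the following five cycles.
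  \[ \begin{array}{|c|l|c|} \hline
     c & \text{\rm cycle} & [\Q(x):\Q] \\\hline
     -\frac{71}{48} & \text{\rm through } -1 + \frac{1}{12}\sqrt{33} & 2 \\
     0 & \text{\rm through } \zeta_9 & 6 \\
     -2 & \text{\rm through } \zeta_{13} + \zeta_{13}^{-1} & 6 \\
     -2 & \text{\rm through } \zeta_{21} + \zeta_{21}^{-1} & 6 \\
     -4 & \text{\rm with sum } t = -3 & 6 \\\hline
     \end{array} \]
  For all but at most eight values of~$c$, the degree is divisible by~$9$.
\end{Theorem}

\begin{proof}
Let $d = [\Q(x):\Q]$. The cycle of~$x$ defines a point of~$\Delta(c)$
over~$\Q(x)$, so the size~$k$ of the Galois orbit of this point divides~$d$. If
$k = 1$, the point is one of $P_5, \dots, P_9$. These are the five cycles in the
table; see \cite[\S3]{Stoll}. So let $k > 1$.

If $c \notin \Sigma \cup \{0,-2,-4,-\frac{71}{48}\}$, then $k = 9$ by
Theorem~\ref{Torbits}. If $c \in \Sigma$ or $c = -4$, then $k \in \{4,5,8\}$, and
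$3 \mid d$ by Lemma~\ref{Llocal}; so $d \ge 12$. For $c = 0$, the remaining
points are the $\zeta_{21}$ and~$\zeta_{63}$, of degrees 12 and~36. For $c = -2$
they are the $\zeta_n + \zeta_n^{-1}$ with $n = 63$ and~$65$, of degrees 18
and~24.

Finally, let $c = -\frac{71}{48}$, so that $k = 8$. Since $c \equiv -2 \bmod 5$,
exactly one of the eight conjugate cycles reduces to~$P_6$ mod~5. Frobenius fixes
this cycle. It acts on it by a rotation of order~3, because it acts in this way
on the cycle of $\zeta_{21} + \zeta_{21}^{-1}$. Hence $24 \mid d$.
\end{proof}

\section{What Next?}

The main open problem is still to prove that $\rank J(\Q) = 3$, which would make
Theorems \ref{Torbits} and~\ref{Tmain} unconditional. Nothing in this note bounds
the rank.

We expect that $\Sigma$ is empty, but we have not proved it. Its possible
elements are zeros of explicit 3-adic power series, and each such zero determines
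the class of~$D$ in $G \otimes \Z_3$. One could try to eliminate them by sieving
at a prime~$p$ for which $\#J(\F_p)$ is divisible by a large power of~3.

To decide for which~$c$ the sixth dynatomic polynomial is irreducible, one must
also control how the stabilizer of a cycle rotates it. When the nine cycles are
conjugate, Theorem~\ref{Tmain} leaves the degrees 9, 18 and~27 open, besides the
generic degree~54.

\end{document}
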